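# Hidden convexity and the origin of glassiness in physical learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resistor networks that learn linear transformations relax non-exponentially, which has been read as evidence of a glassy cost landscape. We study this landscape rigorously. If the network is fully connected and its conductances may vanish, a global change of coordinates turns the squared error into a convex quadratic on a half-space. There are then no spurious minima and no barriers, for any target and any number of inputs, outputs and hidden nodes. Both hypotheses matter. An arbitrarily small floor on the conductances creates exponentially many traps for a realizable target, and random graphs of any density below one have spurious minima for suitable targets. When the floor dominates, a typical random target has $e^{\Omega(N\log N)}$ minima on $N$ nodes. When the floor is small, a local aging stage that nearly preserves the learned map makes the unmodified learning rule converge exponentially from every state. We also show that compressed relaxation occurs without any barrier.

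## I. Introduction

Networks of resistors, pipes or springs can be trained by rules in which each edge responds only to local signals [2–4]. It is natural to ask whether such a network, descending a non-convex cost, behaves like a glass.

Anisetti, Kandala and Schwarz [1] simulated resistor networks that learn linear transformations. They found error curves of the form $a+be^{-\lambda t^\beta}$, with $\beta<1$ in sparse networks and $\beta>1$ in dense ones. Edges were trimmed and Laplacian eigenvalues decreased (see also [5]). They drew two conclusions:

1. *Glassiness*: non-exponential relaxation signals a landscape with many local minima.
2. *Overparametrization*: adding edges removes the slow relaxation.

Rigorous work since then has mainly concerned voltage-driven circuits. The contrastive function, a surrogate for the error, is convex in the absence of hidden nodes [6,7]. With hidden nodes, its interior stationary points are global minima, while the squared error is non-convex even without hidden nodes [7]. For the squared error, convergence is known near nondegenerate solutions [8], for voltage-driven crossbars, and for one input and one output provided no conductance vanishes [9]. A single-output resistor perceptron has also been solved [10]. These results do not describe the global landscape of the current-driven, multi-output networks of [1]. Nor do they describe it at the conductance bounds, which failed training runs are seen to reach [4].

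We ask what, if anything, makes this landscape glassy. We first set up the learning process and review its update rule. We then introduce our main tool, an exactly solvable aging process, and present the results. The longer proofs are in the appendices.

## II. The learning process

A graph has $N$ nodes and $M$ edges, with conductances $m\le w_{xy}\le W$. We call $m\ge0$ the *floor* and $W>m$ the *ceiling*, which is finite unless stated otherwise. Let $\Omega$ be the set of such $w$ whose positive edges connect all nodes. Write $L$ for the Laplacian, $G=L^+$ for its pseudoinverse, and $\lambda_2$, $\lambda_{\max}$ for the extreme nonzero eigenvalues of $L$. Set
$$J=I-\mathbf 1\mathbf 1^T/N,\qquad \mu=Nm .$$
Norms are Euclidean or Frobenius.

Currents enter through $q$ input ports $(b_j^+,b_j^-)$, and voltages are read across $p$ output ports $(o_i^+,o_i^-)$. We assume these $2(p+q)$ *terminals* are distinct. All other nodes are hidden. Let $A$ have columns $e_{b_j^+}-e_{b_j^-}$ and $O$ have columns $e_{o_i^+}-e_{o_i^-}$, so that $A^TA=2I$, $O^TO=2I$ and $O^TA=0$. For a target matrix $R$, the learned map, residual and cost are
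$$T=O^TGA,\qquad Y=R-T,\qquad C=\tfrac12\|Y\|^2. \tag{1}$$

A local minimum is *spurious* if its cost exceeds $\inf C$. A *trap* is a nonempty compact set on which $C$ is constant, exceeds $\inf C$, and is strictly smaller than at all other nearby points.

## III. A brief review of multi-mechanism learning

**Gradient.** Define $\hat Y=\frac12(OYA^T+AY^TO^T)$. This matrix is symmetric and traceless, has zero row sums, and satisfies
$$O^T\hat YA=2Y,\qquad \|\hat Y\|^2=2\|Y\|^2,\qquad \operatorname{tr}\hat YG=\langle Y,T\rangle .$$
Using $dG=-G\,dL\,G$,
$$g_{xy}:=\frac{\partial C}{\partial w_{xy}}=S_{xx}+S_{yy}-2S_{xy},\qquad S=G\hat YG. \tag{2}$$

**Weight update rule.** The rule of [1,2] changes each weight by minus the product of its input and feedback voltage drops. Averaged over inputs on the unit sphere, this is a positive multiple of $-g$. We study the resulting small-step limit:
$$\dot w_e=-g_e,\quad\text{except that }\dot w_e=0\text{ if this would leave }[m,W]. \tag{3}$$
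While the network stays connected, this projected gradient flow has a unique solution, and $\dot C=-\|\dot w\|^2$ almost everywhere [11].

**Two consequences.** Since $\sum_ew_eg_e=\operatorname{tr}LS$,
$$\sum_e w_eg_e=\langle Y,T\rangle. \tag{4}$$
On the complete graph, $S=-\frac12J(g_{xy})J$, so $\|S\|\le\|g\|/\sqrt2$. Together with $\hat Y=LSL$, this gives
$$\|g\|\ge 2\|Y\|/\lambda_{\max}^2 . \tag{5}$$
Any stall on the complete graph is therefore caused by the bounds.

## IV. Methodology

**Aging.** On the complete graph, for $\varepsilon>0$ and $\mu\varepsilon<1$, define *aging by $\varepsilon$* as
$$G\ \longmapsto\ G_\varepsilon=(1-\mu\varepsilon)G+\varepsilon J. \tag{6}$$
With $\varepsilon=(1-e^{-\mu\tau})/\mu$, or $\varepsilon=\tau$ when $\mu=0$, this solves $dL/d\tau=-L^2+\mu L$. Equivalently,
$$\frac{dw_{xy}}{d\tau}=\langle I_xI_y\rangle+\mu w_{xy}. \tag{7}$$
Here $I_x$ is the current drawn at $x$ when all nodes are held at independent potentials of zero mean and unit variance. Thus aging is local and does not use the target.

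The matrix flow is known from unlearning in Hopfield networks [12,13]. The positivity in the next lemma is a form of the classical fact that inverse M-matrices are closed under adding a nonnegative diagonal [14]. What we exploit is that aging leaves the learned map almost unchanged.

**Lemma 1.** *Aging maps $\Omega$ into $\Omega$, replaces $T$ by $(1-\mu\varepsilon)T$, and gives $\lambda_{\max}\le1/\varepsilon$. If $m=0$, every aged weight lies strictly between $0$ and $W$.*

*Proof.* The claims about $T$ and $\lambda_{\max}$ follow from (6) and $O^TJA=0$.

Let $L'=L-\mu J$, the Laplacian of $w'=w-m$, and let $P=(I+\varepsilon L')^{-1}$. This M-matrix inverse is symmetric and stochastic, and it is strictly positive if $w'$ is connected. Comparing eigenvalues gives
$$G_\varepsilon^+=\mu J+(1-\mu\varepsilon)(I-P)/\varepsilon .$$
The aged weights are therefore $m+(1-\mu\varepsilon)P_{xy}/\varepsilon$. For $x\ne y$, the equation $(I+\varepsilon L')P=I$ gives
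$$P_{xy}\le\varepsilon\sum_{z\ne x}w'_{xz}P_{zy}\le\varepsilon(W-m)(1-P_{xy}).$$
Hence $P_{xy}/\varepsilon<W-m$. ∎

**Constructing minima.** At a vertex of the box $[m,W]^M$, suppose $g_e>0$ on every floor edge and $g_e<0$ on every ceiling edge. The vertex is then a strict local minimum. We construct such states from cycles and matchings, for which (2) is explicit.

## V. Results

Our main result is that full connectivity with zero floor removes all glassiness from the landscape.

**Theorem 2 (hidden convexity).** *Let the graph be complete and $m=0$. There is a homeomorphism*
$$\Omega\ \longrightarrow\ \mathbb R^{p\times q}\times\mathbb R^{M-pq-1}\times[0,\infty)$$
*whose first component is $T$. Consequently, for every target $R$:*

1. *every local minimum has zero cost;*
2. *every state $w$ starts a continuous path along which the cost is $(1-s)^2C(w)$, $0\le s\le1$;*
3. *every set $\{C\le c\}$ with $c\ge0$ is contractible.*

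*Proof.* Let $\mathcal S$ be the $M$-dimensional space of symmetric matrices with zero row sums. The map $w\mapsto G$ is a homeomorphism of $\Omega$ onto a set $\mathcal G\subset\mathcal S$.

The set $\mathcal G$ is closed. Its members satisfy $G\succeq J/(NW)$, so a limit is invertible on $\mathbf 1^\perp$, and the weights converge to those of a connected network.

Fix a traceless $Z\in\mathcal S$. For large $\varepsilon$, the matrix $(Z+\varepsilon J)^+=J/\varepsilon+O(\varepsilon^{-2})$ has weights $1/(N\varepsilon)+O(\varepsilon^{-2})$, so $Z+\varepsilon J\in\mathcal G$. For very negative $\varepsilon$ this fails. By Lemma 1, adding a positive multiple of $J$ moves any point of $\mathcal G$ into its interior. Therefore
$$\mathcal G=\{Z+\varepsilon J:\ \operatorname{tr}Z=0,\ \varepsilon\ge h(Z)\}$$
for a finite function $h$. Closedness makes $h$ lower semicontinuous, and the interior property makes it upper semicontinuous. So $w\mapsto(Z,\varepsilon-h(Z))$ is a homeomorphism onto a half-space.

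Finally, $T=O^TZA$ is linear in $Z$. This map is onto, since $Z=\hat D/2$ gives $T=D$ for any $p\times q$ matrix $D$. After a linear change of coordinates, $C=\frac12\|R-T\|^2$ is a convex function on a half-space, and the three claims follow. ∎

The same coordinates exclude spurious minima for any convex function of $T$. Moreover, only the terminals need to be fully connected.

**Corollary 3.** *Let $m=0$ and $W=\infty$. Claims 1 and 2 hold for every connected graph whose terminals are mutually adjacent, however the hidden nodes are wired.*

For $p=q$, the terminals need fewer than $8p^2$ edges among them. By dimension counting, $p^2$ edges are necessary merely to realize all targets.

The flow (3) may still stop at a degenerate saddle, but only after extensive trimming.

**Proposition 4.** *Let the graph be complete and $m=0$. At any fixed point of (3) with $C>0$, some two nodes are at least three steps apart in the network of positive edges.*

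Both statements are proved in Appendix A. We next allow a floor and show that aging removes every stall when the floor is small.

**Theorem 5 (convergence from every state).** *On the complete graph, take any $w\in\Omega$ and any target, and put $B=\|R\|+\|T(w)\|$. Age $w$ by some $\varepsilon>2/W$ satisfying one of the following conditions:*

*(a) $\varepsilon>4N\max\{B,1/\lambda_2(w)\}$ and $\mu\varepsilon\le1/4$;*

*(b) $m>0$, $\varepsilon>4\sqrt{NB/m}$ and $\mu\varepsilon<1$.*

*Then the flow (3), started from the aged state, converges to an exact solution, and*
$$\|Y(t)\|\le Be^{-\gamma^2t}.$$
*Here $\gamma=\varepsilon^2/2$ in case (a) and $\gamma=m\varepsilon^3/(8\sqrt{2N})$ in case (b).*

The proof is in Appendix B. For $m=0$, condition (a) can always be met, and aging forgets nothing. For $m>0$, aging raises $\|Y\|$ by at most $\mu\varepsilon\|T\|$. By (b), the barrier in $\|Y\|$ between any state and an exact solution is at most
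$$\|T\|\,\max\{4N\sqrt{\mu B},\ 2\mu/W\}, \tag{8}$$
provided this maximum is less than one. All barriers thus vanish with the floor, uniformly over states of bounded error. The number of minima behaves very differently.

**Theorem 6 (a floor creates a glass).** *Let the graph be complete, with $N=4p$ and $q=p$.*

*(a) There is an absolute constant $\nu_0>0$ with the following property. If $N=16k$ and $0<\mu/(W-m)<\nu_0$, some exactly realizable target has at least $2^k-1$ disjoint traps. In the highest of them, $\|Y\|/\|R\|$ exceeds a positive absolute constant.*

*(b) Let the $R_{ij}$ be independent and uniform on $[-r,r]$. There is an absolute constant $\kappa$ such that, if $\mu r\ge\kappa p^{9/10}$ and $W/\mu\ge\kappa p^{9/10}$, then with probability tending to one as $p\to\infty$ there are at least $p^{(1/10-o(1))p}$ strict local minima with distinct costs.*

The proof is in Appendix C. Part (a) shows that Theorem 2 is destroyed by any small floor, and that Theorem 5 would be false without aging. Part (b) establishes a landscape with many minima for the random targets of [1], up to their normalization, when the floor dominates.

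Missing edges also destroy Theorem 2, even when there is no floor.

**Theorem 7 (missing edges).** *Let $m=0$, $N=4p$ and $q=p\ge6$. Some target has a strict spurious local minimum on each of the following graphs:*

*(a) the complete graph with $N$ suitably chosen edges removed, on which every target is realizable;*

*(b) the random graph with any fixed edge probability $\rho\in(0,1)$, with probability tending to one as $p\to\infty$ through multiples of 3.*

The proof is in Appendix D. Our last result concerns the shape of the learning curve in the barrier-free landscape of Theorem 2.

**Proposition 8 (compressed relaxation without barriers).** *Let the graph be complete, with $m=0$, $N=4p\ge8$ and $R=rI_p$, $r>0$. Start (3) with all weights equal to $w_0$. Then the error tends to zero, and $p$ Laplacian eigenvalues end at or below $1/r$. If $(N-4)w_0r>2$, at least $N$ edges are trimmed to exactly zero.*

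*Let $t_1$ and $t_2$ be the times at which $\|Y\|$ reaches 90% and 10% of its initial value. Uniformly in $N$,*
$$(t_2-t_1)/t_1=O\big((Nw_0r)^{-3}\big)\qquad\text{as }Nw_0r\to\infty .$$

The proof is in Appendix E. For a curve $e^{-\lambda t^\beta}$, one has $t_2/t_1=[\ln10/\ln(10/9)]^{1/\beta}$. The exponent matching the learning curve at these two points therefore grows at least as $(Nw_0r)^3$. The plateau is the time a stiff network needs in order to soften.

## VI. Discussion

We have shown the following.

1. At full connectivity and zero floor, the landscape is convex in suitable coordinates (Theorem 2).
2. A floor or missing edges can create spurious minima, and a floor can create exponentially many (Theorems 6 and 7).
3. The barriers caused by a small floor are shallow, and one aging stage overcomes all of them (Theorem 5).
4. Compressed relaxation, softening and trimming occur together without barriers (Proposition 8).

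These results give an exact form to the overparametrization hypothesis of [1]. They also show that a non-exponential error curve does not by itself imply many minima. Sleep-like repair phases have recently been proposed for mechanical learners [15]. Equation (7) is an offline phase for resistor networks that comes with a convergence guarantee.

Several questions remain open. Our dynamical statements concern the averaged flow (3), not finite stochastic steps. We have not proved convergence from a random start without aging. The constants in (8) are too large to cover the parameters simulated in [1], and those parameters also lie outside Theorem 6(b). Finally, Theorem 7 concerns specially chosen targets. The landscape of typical targets on sparse graphs, and the stretched exponential seen there, are not explained here.

## Appendix A: Hidden nodes and stalled states

*Proof of Corollary 3.* Eliminating the hidden nodes by Kron reduction gives a connected network on the terminals with the same $T$ [16]. Its weights are $\Lambda_{xy}=w_{xy}+k_{xy}$. Here $k_{xy}\ge0$ depends only on the edges that touch hidden nodes, and is homogeneous of degree one in them.

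Apply Theorem 2 to this network, with a ceiling above all its weights. In the half-space, follow the segment to a point with $T=R$ and positive last coordinate. This gives a path $\Lambda(s)$ with the required cost. By Lemma 1, all its weights are positive for $s>0$. Put
$$\chi(s)=\min\Big\{1,\ \min_{k_{xy}>0}\Lambda_{xy}(s)/k_{xy}\Big\}.$$
This function is continuous and positive, and $\chi(0)=1$. Multiply all edges touching hidden nodes by $\chi(s)$, and set the terminal weights to $\Lambda_{xy}(s)-\chi(s)k_{xy}\ge0$. The resulting path in $\Omega$ starts at $w$ and reduces to $\Lambda(s)$. This proves claim 2, which implies claim 1. ∎

*Proof of Proposition 4.* The aging velocity is
$$X_{xy}=(L^2)_{xy}=\sum_{z\ne x,y}w_{xz}w_{zy}-(L_{xx}+L_{yy})w_{xy}.$$
Aging preserves $C$, so $\sum_eX_eg_e=0$. On ceiling edges $X_e<0$, because the sum over $z$ is at most $WL_{xx}$. If all nodes are within two steps of each other, then $X_e>0$ on zero edges.

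At a fixed point, $g_e\le0$ on ceiling edges, $g_e\ge0$ on zero edges, and $g_e=0$ elsewhere. Every term $X_eg_e$ is then nonnegative, and hence zero. So $g=0$, and (5) gives $Y=0$. ∎

## Appendix B: Convergence after aging

After aging, $\|Y\|\le B$. Suppose that $\|\dot w\|\ge\gamma\|Y\|$ as long as $w$ stays in an open set $U$. Since $\|Y\|\,d\|Y\|/dt=-\|\dot w\|^2$, up to the exit time we have
$$\|Y(t)\|\le Be^{-\gamma^2t},\qquad\int\|\dot w\|\,dt\le B/\gamma .$$
It suffices to find such a $U$ that no path of length $B/\gamma$ from the aged state can leave.

**Case (a).** The nonzero eigenvalues of $G_\varepsilon$ lie in $[\varepsilon,\varepsilon+1/\lambda_2]$. So $G_\varepsilon^+$ differs from $J/\varepsilon$ by at most $1/(\lambda_2\varepsilon^2)<1/(4N\varepsilon)$ in operator norm. Every aged weight is thus within $1/(4N\varepsilon)$ of $1/(N\varepsilon)$.

Let $U$ be the set where every weight differs from $1/(N\varepsilon)$ by less than $3/(4N\varepsilon)$. In $U$ no bound is active and $\lambda_{\max}\le7/(4\varepsilon)$. By (5), we may take $\gamma=\varepsilon^2/2$. Then $B/\gamma<1/(2N\varepsilon)$, so the flow stays in $U$.

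**Case (b).** Let $\ell=2/\varepsilon$ and $U=\{\lambda_{\max}<\ell\}$. In $U$, every weight is at most $\lambda_{\max}/2<W$, so the ceiling is inactive. Along the flow, $\|T\|\le\|R\|+\|Y\|\le2B\le m/\ell^2$.

Let $F$ be the set of floor edges with $g_e>0$. Off $F$ we have $\dot w_e=-g_e$, so (4) gives
$$m\sum_{e\in F}g_e\le\|Y\|\,\|T\|+\|w\|\,\|\dot w\| .$$
Also $\|g\|\le\|\dot w\|+\sum_Fg_e$. Combining these with (5),
$$\frac{2\|Y\|}{\ell^2}\le\Big(1+\frac{\|w\|}{m}\Big)\|\dot w\|+\frac{\|Y\|}{\ell^2}.$$
Since $m\le\|w\|\le\|L\|/\sqrt2\le\ell\sqrt{N/2}$, we may take $\gamma=m/(\sqrt{2N}\,\ell^3)$, which is the stated value.

For a unit vector $v$, we have $\sum_{x<y}(v_x-v_y)^4\le2N$. By Cauchy–Schwarz, a displacement $\delta w$ changes $\lambda_{\max}$ by at most $\sqrt{2N}\,\|\delta w\|$. The total change is therefore at most $2NB\ell^3/m<\ell/2$. Initially $\lambda_{\max}\le\ell/2$, so the flow stays in $U$. ∎

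## Appendix C: Minima created by the floor

On vectors with zero sum, $G$ acts as $(\mu I+L')^{-1}$, where $L'$ is the Laplacian of $w'=w-m$.

**Proof of Theorem 6(a).** Choose units with $W-m=1$, so that $\mu<\nu_0$. Divide the nodes into $k$ blocks, each labelled by $\mathbb Z_{16}$. Even sites are inputs, odd sites are outputs, and $x,x+8$ form a port. If all edges between blocks are at the floor, $T$ is block diagonal, with blocks $T_\mu(w')=O^T(\mu I+L')^{-1}A$.

*One block.* In the *cycle state*, the edges $\{x,x+1\}$ are at the ceiling and all others are at the floor. Let $\Delta$ be the unit cycle Laplacian and $a=2+\mu$. Define a circulant matrix $S_{xy}=s(x-y)$ by $s(-n)=s(n)=-s(n+8)$, which forces $s(4)=0$, and
$$s(0)=1,\quad s(1)=1+\frac{\mu^2}{8a},\quad s(2)=1-\frac{\mu^2}4,\quad s(3)=\frac{(a^2+2)s(2)+1}{2a}-s(1).$$
As $\mu\to0$, $s(3)\to3/4$. The circulant $K=(\mu I+\Delta)^2S$ has entries
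$$K(n)=(a^2+2)s(n)-2a\,[s(n+1)+s(n-1)]+s(n+2)+s(n-2).$$
Substitution gives $K(0)=K(2)=0$, and by symmetry $K$ vanishes at every even $n$. It also changes sign under $n\to n+8$. Hence $K=\hat Y_\mu$ for a $4\times4$ matrix $Y_\mu$, which is continuous and nonzero at $\mu=0$.

Take the block target $R_0=T_\mu(\text{cycle})+\eta Y_\mu$, with $\eta>0$. By (2), the gradient on an edge of span $n$ is $2\eta[1-s(n)]$. For small $\mu>0$, this is negative for $n=1$ and positive for $2\le n\le8$.

*Realizability.* By Lemma 1, some $w^*\in(0,1)^{120}$ has $T_0(w^*)=T_0(\text{cycle})$. By (5), the derivative of $T_0$ at $w^*$ is onto. The map $T_\mu(w')$ is smooth near $(0,w^*)$. The implicit function theorem therefore gives absolute constants $\eta,\nu_0>0$ such that $R_0$ is realized with $w'\in(0,1)^{120}$ for all $\mu<\nu_0$. Let $R$ be block diagonal with $k$ copies of $R_0$. It is realizable.

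*Traps.* Let $\Sigma$ be a nonempty set of blocks. Define $Z_\Sigma$ as the set of states in which:

- the blocks in $\Sigma$ are in the cycle state;
- all edges leaving these blocks are at the floor;
- $Y$ vanishes outside their diagonal blocks.

These sets are nonempty, compact and pairwise disjoint. On $Z_\Sigma$ the cost is $\frac12|\Sigma|\eta^2\|Y_\mu\|^2$, and $G\hat YG$ equals $\eta S$ on each block in $\Sigma$ and zero elsewhere. An edge leaving such a block thus has $g_e\ge\eta$. So every edge touching $\Sigma$ is pressed strictly against its bound.

By continuity, resetting these edges in a state near $Z_\Sigma$ strictly lowers the cost, unless they already have their prescribed values. After the reset, the blocks in $\Sigma$ contribute their full cost, and the remaining residual vanishes only on $Z_\Sigma$. Hence $Z_\Sigma$ is a trap. When $\Sigma$ contains every block, $\|Y\|/\|R\|=\eta\|Y_\mu\|/\|R_0\|$, which is bounded below by a positive absolute constant. ∎

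**Proof of Theorem 6(b).** Put $\delta=p^{-9/10}$. Call an entry *heavy* if $|R_{ij}|\ge(1-\delta)r$, and *large* if $|R_{ij}|\ge(1-3\delta)r$. These entries define random bipartite graphs on rows and columns, with densities $\delta$ and $3\delta$.

*Counting matchings.* Two distinct 4-cycles through one vertex span $v\le7$ vertices and at least $v+1$ edges. The expected number of such subgraphs in the large graph is $O(p^7\delta^8)=o(1)$. Delete from the heavy graph every edge that lies on a large 4-cycle. With high probability, this removes at most two edges at each vertex.

Consider a row set $X$ and a column set $X'$ with $|X|+|X'|>p$, and let $n=\min(|X|,|X'|)$. There are at most $2p^{2n}$ such pairs. By Chernoff's bound [19], a given pair spans fewer than $np\delta/4$ heavy edges with probability at most $e^{-np\delta/16}$. So, with high probability, after the deletions every such pair spans at least $d(|X|+|X'|-p)$ edges, where $d=\lfloor p\delta/5\rfloor$.

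This is Ore's condition for a $d$-regular spanning subgraph. By the Egorychev–Falikman theorem, such a subgraph has at least $p!\,(d/p)^p\ge(d/e)^p$ perfect matchings (see [17] for both results).

*Each matching gives a minimum.* Let $\pi$ be such a matching and $\sigma_j=\operatorname{sign}R_{\pi(j)j}$. Put the edges joining $b_j^\pm$ to $o_{\pi(j)}^{\pm\sigma_j}$ at the ceiling, and all others at the floor. Write $\bar x$ for the partner of $x$, and let $\theta=\mu/(\mu+2W-2m)\le\delta/\kappa$. Then
$$(\mu I+L')^{-1}e_x=\frac{(1+\theta)e_x+(1-\theta)e_{\bar x}}{2\mu}.$$
The only nonzero entries of $T$ are $T_{\pi(j)j}=\sigma_j(1-\theta)/\mu$, and their size is at most $\delta r/\kappa$.

On a ceiling edge, (2) gives $g=-(\theta/\mu)^2\sigma_jY_{\pi(j)j}<0$. On a floor edge joining partner pairs with labels $j\ne l$, it gives
$$4\mu^2g\ge|R_{\pi(j)j}|+|R_{\pi(l)l}|-|R_{\pi(j)l}|-|R_{\pi(l)j}|-O(\delta r/\kappa).$$
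The two subtracted entries are not both large, since they would complete a large 4-cycle. The right side is therefore at least $\delta r-O(\delta r/\kappa)$, which is positive for large $\kappa$. For the two pairs with the same label $j$, we get $4\mu^2g=4|R_{\pi(j)j}|+O(\delta r/\kappa)>0$.

The state is thus a strict local minimum. Its cost depends on $\pi$ only through $\sum_j|R_{\pi(j)j}|$, so the costs are almost surely distinct. ∎

## Appendix D: Minima created by missing edges

Set $W=1$. Call a Hamilton cycle *good* if inputs and outputs alternate along it, the two nodes of each port are antipodal, and none of its two-step chords is an edge of the graph. We first show that a good cycle gives a strict spurious minimum.

**Local minimality.** Label the cycle by $\mathbb Z_{4p}$. Give its edges weight 1 and all other edges weight 0, so that $L=\Delta$. Denote the learned map by $T_c$.

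Define $u$ by $u(-n)=u(n)=-u(n+2p)$, with $u(2),u(3),u(4)=1,2,1$ and $u=0$ elsewhere on $[0,p]$. Then $\Delta u$ vanishes at even $n$, so the circulant matrix $\Delta u$ equals $\hat Y_0$ for some $Y_0$.

For the residual $Y_0$, the matrix $S$ is the circulant $\Delta^+u$. By (2), the gradient at span $n$ is $2\phi(n)$, where
$$\phi(0)=\phi(1)=0,\qquad\phi(n+1)-\phi(n)=u(1)+\dots+u(n).$$
These partial sums are nonnegative for $n<2p$. Hence $\phi(2)=0$ and $\phi(n)\ge1$ for $3\le n\le2p$.

Next consider the residual $T_c$. It is nonzero, since adjacent ports have transfer resistance $\pm(p-1)$. Rotation by one site preserves $G$ and exchanges $OO^T$ with $AA^T$, so $\hat T_c$ is circulant. By (4), the corresponding gradient equals $\|T_c\|^2/N>0$ on every cycle edge.

Take $Y=Y_0-\zeta T_c$ with $\zeta>0$ small. Its gradient is negative at span 1 and positive at every span of at least 3. Span 2 does not occur in the graph. The cycle is therefore a strict local minimum for $R=T_c+\eta Y$, for every $\eta>0$.

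**Spuriousness.** Lower two cycle edges to a small weight $t$, so that they cut out an arc $X$ of $2p-3$ nodes. Then $G=J\mathbf 1_X\mathbf 1_X^TJ/(2t)+O(1)$. The new map $T'$ satisfies
$$\langle Y_0,T'\rangle=\frac{2u(0)-2u(2p-3)}{2t}+O(1)=\frac2t+O(1).$$
Fix $t$, and then $\zeta$, so that $c=\langle Y,T'\rangle/\|T'\|^2>0$. For large $\eta$, dividing these weights by $c\eta$ gives an admissible state. As $\eta\to\infty$, its cost satisfies
$$C/\eta^2\to\tfrac12\|Y-cT'\|^2<\tfrac12\|Y\|^2.$$
Its cost is thus below that of the cycle, and the minimum is spurious.

**Part (a).** Remove from the complete graph the $N$ two-step chords of an alternating cycle with antipodal ports. All input–output edges remain. Give these weight $1/2$ and all other edges weight 0. Then $T=0$ and
$$dT_{ij}=p^{-2}\sum_{\sigma,\sigma'=\pm}\sigma\sigma'\,dw_{o_i^\sigma b_j^{\sigma'}} .$$
This derivative is onto, so all small targets are realizable. Scaling the weights down realizes every target.

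**Part (b).** We use the embedding method of [18]. The cycle has $2p$ slots for ports, and we divide them into six classes according to their index modulo 6. Split the input ports and the output ports into three equal groups each, and assign one group to each class of the right parity. Fill the classes in turn.

A port fits a slot if it has the required edges and non-edges to the ports already placed within two slots. This imposes at most eight conditions, on node pairs not examined before. Within a class, different port–slot combinations involve disjoint node pairs, because the slots are at least six apart.

The combinations therefore fit independently, each with probability at least $[\rho(1-\rho)]^4$. A random bipartite graph with edge probability bounded below has a perfect matching with high probability [19]. All six classes can thus be filled, which gives a good cycle. ∎

## Appendix E: The learning curve of a stiff network

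Group input port $j$ and output port $j$ into a block. Consider states with the following weights:

- $a$ on the edges $b_j^\pm o_j^\pm$;
- $c$ on the edges $b_j^\pm o_j^\mp$;
- $f$ on the edge within each port;
- $h$ on all edges between blocks.

The vectors $z_\pm=(A_j\pm O_j)/2$, formed from the $j$th columns of $A$ and $O$, are unit eigenvectors of $L$. Their eigenvalues are
$$\lambda_+=2c+2f+(N-4)h,\qquad\lambda_-=2a+2f+(N-4)h .$$
Hence $Y=yI$, where $r-y=1/\lambda_+-1/\lambda_-$. Put $D=\lambda_+^{-2}-\lambda_-^{-2}$. Equation (2) gives
$$\dot a=y/\lambda_-^2,\qquad\dot c=-y/\lambda_+^2,\qquad\dot f=-yD,\qquad\dot h=-yD/2,$$
with each weight stopping at its bound. This family of states is invariant, so by uniqueness it contains the trajectory.

Along the trajectory, $0<y\le r$ and $c\le f\le h\le w_0\le a$. It follows that $D\ge(r-y)^2$. Also $Nh\ge\lambda_+\ge(r+1/(2w_0))^{-1}$, so $h$ stays bounded away from zero.

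The $2p(N-4)$ edges between blocks contribute to $\dot C=-\|\dot w\|^2$, and $C=py^2/2$. Therefore
$$\dot y\le-\tfrac12(N-4)\,y\,(r-y)^4 .$$
Since $\dot y(0)<0$, we conclude that $y\to0$ and
$$t_2-t_1\le\frac{2\cdot10^4\ln9}{(N-4)\,r^4}.$$

In the limit, the $p$-fold eigenvalue $\lambda_+$ is at most $1/r$, so $h\le1/((N-4)r)$. We also have $c\le f\le\max\{0,2h-w_0\}$. Thus the $N$ edges of types $c$ and $f$ reach zero when $(N-4)w_0r>2$.

Finally, $-\dot\lambda_+\le(N+4)r/(2\lambda_+^2)$ and $\lambda_+(0)=Nw_0$. At time $t_1$ we need $\lambda_+\le10/r$, so
$$t_1\ge\frac{2\,[(Nw_0r)^3-10^3]}{3(N+4)\,r^4}.$$
Dividing the two bounds and using $(N+4)/(N-4)\le3$ proves Proposition 8. ∎
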